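\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\allowdisplaybreaks
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Random-data Cauchy Problem for the Periodic Navier-Stokes Equations at the Endpoint $\HH^{-1}$: the Sharp Logarithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the threshold for almost sure well-posedness of the Navier-Stokes equations on $\T^N$, $N\ge2$, under the Burq-Tzvetkov randomization. We prove almost sure local well-posedness whenever $(t\log\frac1t)^{1/2}\|e^{t\Delta}f\|_{L^2}$ is small as $t\to0$. This covers $\HH^s$ for all $s>-1$, and also data whose randomization is almost surely in neither $\HH^{-1}$ nor $BMO^{-1}$. We then show that the exponent $\frac12$ of the logarithm cannot be lowered. In particular, almost sure well-posedness fails in $\HH^{-1}$, already for $N=2$.
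\end{abstract}

\section{Introduction}

We are concerned with the following problem on $\T^N=(\R/2\pi\Z)^N$, $N\ge2$:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla P=0,\\
&\nabla\cdot u=0,\\
&u(0)=u_0.
\end{aligned}\right.
\end{equation}
A \emph{solution on $(0,T]$} is smooth on $(0,T]\times\T^N$, has a periodic pressure, and tends to $u_0$ in the sense of distributions as $t\to0$.

The deterministic theory begins with Leray \cite{Le} for data of finite energy and with Fujita and Kato \cite{FK} for data in $\HH^{N/2-1}$. The latter space is critical, that is, compatible with the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$. Koch and Tataru \cite{KT} reached small data in the critical space $BMO^{-1}$. Large data in that space can have two solutions \cite{CP}, and norm inflation occurs in the larger space $B^{-1}_{\infty,\infty}$ \cite{BP}. Existence of solutions for deterministic data of negative order is studied in the recent preprint \cite{CH}. Our question is whether random data select one solution, which is the limit of the solutions with truncated data. This is the usual meaning of probabilistic well-posedness; see \cite{OT}.

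Using the randomization of Burq and Tzvetkov \cite{BT}, Deng and Cui \cite{DC} proved almost sure local existence and uniqueness for data in $\HH^s(\T^N)$, $-1<s<0$, $N=2,3$. Zhang and Fang \cite{ZF} obtained the range $s>-1$ for $N\ge3$. Global weak solutions were constructed by Nahmod, Pavlovi\'c and Staffilani \cite{NPS}, and later for all $s>-1$ \cite{LW}. In this range the randomized data belong to $BMO^{-1}$ almost surely (cf.\ \cite{NPS}). The theory of Chevyrev and Mirsajjadi \cite{CM} for Gaussian data is also subcritical, and the arbitrarily rough data of \cite{BS} require a different randomization, on $\R^N$. Chevyrev \cite{Ch} proved norm inflation for Gaussian data, but for nonlinearities that are not total derivatives. To our knowledge, the endpoint $s=-1$ for \eqref{NS} has remained open. We settle it and find the threshold on the logarithmic scale.

We need some notation. Give $\T^N$ its normalized measure. Let $(e_a)_{a\ge0}$ list the functions $1$, $\sqrt2\cos(k\cdot x)$, $\sqrt2\sin(k\cdot x)$, where the first nonzero coordinate of $k\in\Z^N$ is positive, and let $k_a$ be the frequency of $e_a$. A real divergence-free distribution has the form $f=\sum\alpha_ae_a$ with $\alpha_a\in\R^N$, $\alpha_a\cdot k_a=0$. For independent $\mathcal N(0,1)$ variables $g_a$ on a probability space $(\Omega,\mathcal A,p)$, put
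\[
f^\omega=\sum_ag_a(\omega)\alpha_ae_a,\qquad f^\omega_n=\sum_{|k_a|\le n}g_a(\omega)\alpha_ae_a .
\]
This is the randomization of \cite{DC}, in a basis that keeps $f^\omega$ divergence-free. We write $u_n$ for the maximal smooth solution with data $f_n^\omega$.

Let $L(t)=\log\frac1t$. For $0<T\le\frac14$ we measure $f$ by
\[
\eps_f(T)=\sup_{0<t\le T}\big(tL(t)\big)^{1/2}\|e^{t\Delta}f\|_{L^2},\qquad [f]=\lim_{T\to0}\eps_f(T).
\]
For a function $v(t,x)$, periodic in $x$, and $0<\tau\le r^2\le1$, set
\begin{gather*}
\|v\|_{r,\tau}=\sup_{x}\Big(r^{-N}\int_0^\tau\!\!\int_{B_r(x)}|v|^2\Big)^{1/2},\qquad
\|v\|_{K_T}=\sup_{0<t\le T}\sqrt t\,\|v(t)\|_{L^\infty},\\
\|v\|_{Y_T}=\|v\|_{K_T}+\sup_{0<\tau\le r^2\le T}\Big(\frac{L(\tau)}{L(r^2)}\Big)^{1/4}\|v\|_{r,\tau}.
\end{gather*}
Our two results are the following.

\begin{theorem}\label{thm1}
Let $N\ge2$. There are $\eps_0,\eta,c_1,c_2>0$, depending only on $N$, with the following property. If $f\neq0$ is divergence-free, $0<T\le\frac14$ and $\eps_f(T)\le\eps_0$, then there is an event $\Omega_T$ with
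\begin{equation}\label{prob}
p(\Omega_T)\ge1-c_1\exp\big(-c_2L(T)\,\eps_f(T)^{-2}\big)
\end{equation}
on which:
\begin{itemize}
\item[(i)] problem \eqref{NS} with $u_0=f^\omega$ has exactly one solution on $(0,T]$ such that $\|u-e^{t\Delta}f^\omega\|_{Y_T}\le\eta$;
\item[(ii)] all $u_n$ exist on $[0,T]$, and $u_n\to u$ in $C^\infty_{\rm loc}((0,T]\times\T^N)$.
\end{itemize}
In particular, if $[f]<\eps_0$, then almost surely {\rm(i)} and {\rm(ii)} hold for some $T=T_\omega>0$. If $N=2$, the solution is global and the convergence holds for all $t>0$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $N\ge2$. There are a divergence-free $f=\sum\alpha_ae_a$ with
\begin{equation}\label{reg}
\sum_a\frac{\log(2+|k_a|)}{\big(\log\log(20+|k_a|)\big)^5}\,\frac{|\alpha_a|^2}{1+|k_a|^2}<\infty
\end{equation}
and integers $n_m\to\infty$ such that all $u_n$ are global and, almost surely,
\[
\lim_{m\to\infty}\sum_{|\xi|=1}|\widehat{u_{n_m}}(t,\xi)|^2=\infty\qquad\text{for every }t>0.
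\]
Thus there is no positive time at which $u_n(t)$ is bounded in the space of distributions.
\end{theorem}

\noindent\textbf{Remark.} First, define $\HH^{-1,\gamma}$ by $\sum(1+|k_a|^2)^{-1}\log^{2\gamma}(2+|k_a|)|\alpha_a|^2<\infty$. Since $tL(t)e^{-2t|k|^2}\lesssim(1+|k|^2)^{-1}\log(2+|k|)$, dominated convergence gives $[f]=0$ on $\HH^{-1,1/2}$. The field in Theorem \ref{thm2} lies in $\HH^{-1,\gamma}$ for all $\gamma<\frac12$. Hence \emph{almost sure local well-posedness holds for all $f\in\HH^{-1,\gamma}$ if and only if $\gamma\ge\frac12$, and for all $f\in\HH^s$ if and only if $s>-1$.}

Second, Theorem \ref{thm1} reaches data outside $\HH^{-1}$. If
\[
|\alpha_a|^2=\frac{(1+|k_a|)^{2-N}}{\log(3+|k_a|)\,\log\log(3+|k_a|)},
\]
then $[f]=0$ but $f\notin\HH^{-1}$. Almost surely $f^\omega\notin\HH^{-1}$, so $e^{t\Delta}f^\omega$ is not square integrable near $t=0$ and $f^\omega\notin BMO^{-1}$.

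Third, for $-1<s<0$ we have $\eps_f(T)^2\le C_s\|f\|_{\HH^s}^2T^{1+s}L(T)$. The exceptional probability in \eqref{prob} is then at most $c_1\exp(-c_s\|f\|_{\HH^s}^{-2}T^{-1-s})$, a higher power of $1/T$ than in either theorem of \cite{DC}.

Finally, a power of $\log\log$ separates the two theorems, and we do not treat large $[f]$. Theorem \ref{thm2} does not exclude solutions obtained by means other than truncation.

\medskip
The proof of Theorem \ref{thm1} rests on the fact that $e^{t\Delta}f^\omega$ satisfies the Koch-Tataru condition on each time interval $(t^2,t)$, although not on $(0,t)$. The weight in $Y_T$ makes these intervals summable. The proof of Theorem \ref{thm2} uses an inverse cascade that squares the amplitude at each step. This mechanism is due to Palasek \cite{Pa}, who used it for large deterministic data in three dimensions, building on \cite{BP,CP}. What we add is a planar cascade of $K$ steps that is triggered by only $K$ Gaussian amplitudes, together with an error analysis that needs only a polynomial separation of scales. The latter is what yields the exponent $\frac12$.

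Below, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $N$. Section 2 contains the bilinear and probabilistic estimates, and Section 3 proves the two theorems.

\section{Preliminaries}

Let $\PP$ be the Leray projection and
\[
\B(w,v)(t)=-\int_0^te^{(t-s)\Delta}\PP\nabla\cdot(w\otimes v)(s)\,ds .
\]
We regard periodic functions as functions on $\R^N$. There the kernel of $e^{t\Delta}\PP\nabla\cdot$ is $O((\sqrt t+|x|)^{-N-1})$; see \cite{KT,LR1}. Put
\[
\|w\|_{Z_T}=\|w\|_{K_T}+\sup_{0<t\le T}\|1_{(t^2,t)}w\|_{\sqrt t,t},
\]
where the indicator refers to the time variable. Note that $\|w\|_{Z_T}\le\|w\|_{Y_T}$.

\begin{lemma}\label{lem1}
{\rm(i)} If $\sqrt\tau\le r\le r'\le1$, then $\|v\|_{r',\tau}\lesssim\|v\|_{r,\tau}$.

{\rm(ii)} If $v$ is a mild solution of $\partial_tv-\Delta v=-\PP\nabla\cdot F$ on $[t/4,t]$, then
\[
\sqrt t\,\|v(t)\|_{L^\infty}\lesssim\|1_{(t/4,t/2)}v\|_{\sqrt t,t}+t\sup_{t/4\le s\le t}\|F(s)\|_{L^\infty}.
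\]
\end{lemma}

\begin{proof}
For (i), cover a ball of radius $r'$ by $O((r'/r)^N)$ balls of radius $r$. For (ii), write Duhamel's formula from time $s$ and average over $s\in(t/4,t/2)$. Bound the free term by the Gaussian decay of the heat kernel and the Cauchy-Schwarz inequality on balls of radius $\sqrt t$. Bound the other term by $\|e^{t\Delta}\PP\nabla\cdot\|_{L^\infty\to L^\infty}\lesssim t^{-1/2}$.
\end{proof}

The next lemma is a variant of the Koch-Tataru estimate in which only one factor satisfies a Carleson condition. Related estimates appear in \cite{AF,LR2}. The auxiliary function $G$ in the proof comes from Uchiyama's proof of the Carleson embedding theorem.

\begin{lemma}\label{lem2}
For $0<\tau\le r^2\le T\le\frac14$,
\begin{equation}\label{bil1}
\|\B(w,v)\|_{r,\tau}+\|\B(v,w)\|_{r,\tau}+\int_0^\tau\!\!\int_{\T^N}|w||v|\lesssim\|w\|_{Z_T}\sum_{m\ge0}\|v\|_{r,\tau^{2^m}}.
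\end{equation}
Consequently there is $C_0=C_0(N)$ such that
\begin{equation}\label{bil2}
\|\B(w,v)\|_{Y_T}+\|\B(v,w)\|_{Y_T}\le C_0\|w\|_{Z_T}\|v\|_{Y_T}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_m=\tau^{2^m}$, $w_m=1_{(t_m^2,t_m)}w$ and $v_m=1_{(0,t_m)}v$. Then $w\otimes v=\sum w_m\otimes v_m$ on $(0,\tau)$, and each $w_m$ is bounded. We have
\begin{equation}\label{carl}
\|w_m\|_{\sqrt t,t}\lesssim\|w\|_{Z_T}\qquad(0<t\le\tau).
\end{equation}
For $t\le t_m$ this holds because $(t_m^2,t)\subset(t^2,t)$, and for $t>t_m$ it follows from Lemma \ref{lem1}(i). The $L^1$ bound in \eqref{bil1} now follows from the Cauchy-Schwarz inequality and Lemma \ref{lem1}(i). It remains to prove $\|\B(w_m,v_m)\|_{r,\tau}\lesssim\|w\|_{Z_T}\|v_m\|_{r,\tau}$; the other order of the factors is identical.

Fix $x_0$. On $(0,\tau)\times B_r(x_0)$, the part of $w_m\otimes v_m$ outside $B_{2r}(x_0)$ contributes at most $Cr^{-1}\|w_m\|_{r,\tau}\|v_m\|_{r,\tau}$ pointwise, by the kernel bound. This suffices, since $\sqrt\tau\le r$.

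The remaining part is $-\PP\nabla\cdot\phi$, where $\phi=\int_0^te^{(t-s)\Delta}F\,ds$ and $F=1_{B_{2r}(x_0)}w_m\otimes v_m$. Below, double integrals are over $(0,\tau)\times\R^N$. With $J=\iint|F||\phi|<\infty$, the energy identity gives
\begin{equation}\label{en}
\|\phi(\tau)\|_{L^2}^2+2\iint|\nabla\phi|^2\le2J.
\end{equation}
Let $H=\int_0^te^{(t-s)\Delta}|w_m|^2ds$. Using \eqref{carl} for $s<t/2$ and the $K_T$ norm for $s>t/2$, we get $0\le H\le\kappa:=C\|w\|_{Z_T}^2$. The function $G=H-H^2/(4\kappa)$ satisfies
\[
0\le G\le\kappa,\qquad|\nabla G|\le|\nabla H|,\qquad(\partial_t-\Delta)G\ge\tfrac12|w_m|^2+\tfrac1{2\kappa}|\nabla H|^2 .
\]
Since $w_m$ is bounded and $F\in L^2$ has compact support, we may integrate by parts:
\begin{align*}
\iint|\phi|^2(\partial_t-\Delta)G&=\int G|\phi|^2(\tau)+2\iint G\big(|\nabla\phi|^2-\phi:F\big)+2\iint\nabla G\cdot\nabla|\phi|^2\\
&\le12\kappa J+\frac1{2\kappa}\iint|\phi|^2|\nabla H|^2 .
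\end{align*}
Here we used \eqref{en} and $4ab\le a^2/(2\kappa)+8\kappa b^2$. Hence $\iint|w_m|^2|\phi|^2\le24\kappa J$. By the Cauchy-Schwarz inequality, $J^2\lesssim r^N\|v_m\|_{r,\tau}^2\,\kappa J$. So \eqref{en} yields $\iint|\PP\nabla\cdot\phi|^2\lesssim r^N\kappa\|v_m\|_{r,\tau}^2$, which proves \eqref{bil1}.

Since $L(\tau^{2^m})=2^mL(\tau)$, the sum in \eqref{bil1} is $\lesssim(L(r^2)/L(\tau))^{1/4}\|v\|_{Y_T}$. This bounds the second part of the norms in \eqref{bil2}, and Lemma \ref{lem1}(ii) then bounds the first.
\end{proof}

We turn to the random data. Write $\eps=\eps_f(T)$ and
\[
z_n^h=\sum_{|k_a|\le n}h_a\alpha_ae^{t\Delta}e_a\quad(h\in\ell^2),\qquad z_n=e^{t\Delta}f^\omega_n,\qquad z=e^{t\Delta}f^\omega.
\]
Besides Doob's inequality we use two standard facts. The $L^4(\Omega)$ and $L^2(\Omega)$ norms of a Hilbert-valued Gaussian polynomial of degree two are comparable \cite{Ja}. A $\Lambda$-Lipschitz function of a standard Gaussian vector exceeds its median by more than $\lambda$ with probability at most $e^{-\lambda^2/2\Lambda^2}$ \cite{Led}.

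\begin{lemma}\label{lem3}
Let $\eps<\infty$ and $0<\tau\le T$. Then:
\begin{itemize}
\item[(i)] $\|z_n^h\|_{L^2(0,\tau;L^\infty)}\lesssim\eps L(\tau)^{-1/2}\|h\|_{\ell^2}$;
\item[(ii)] $\E\sup_n\int_0^\tau\int_{B_r(x)}|\B(z_n,z_n)|^2\lesssim r^N\eps^4L(\tau)^{-1}$ for every ball $B_r(x)$;
\item[(iii)] almost surely, $\sup_n\|\B(z_n,z_n)(t)\|_{\HH^{-N-1}}\to0$ as $t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $L=L(\tau)>1$. Let $D_0=\{a:\tau|k_a|^2<4\}$ and $D_j=\{a:4^j\le\tau|k_a|^2<4^{j+1}\}$ for $j\ge1$. Using the definition of $\eps$ at time $4^{-j}\tau$, we have, for $a\in D_j$ and $b\in D_{j'}$,
\[
\sum_{a'\in D_j}|\alpha_{a'}|^2\lesssim\frac{\eps^24^j}{\tau(L+j)},\qquad
I_{ab}:=\int_0^\tau e^{-s(|k_a|^2+|k_b|^2)}ds\le\tau4^{-\max(j,j')}.
\]
Therefore
\[
\int_0^\tau\|z^h_n\|_{L^\infty}^2\le2\sum_{a,b}|h_ah_b||\alpha_a||\alpha_b|I_{ab}
\lesssim\frac{\eps^2}L\sum_{j,j'}2^{-|j-j'|}\|h\|_{\ell^2(D_j)}\|h\|_{\ell^2(D_{j'})},
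\]
which gives (i). Similarly,
\begin{equation}\label{var}
\sum_{a,b}|\alpha_a|^2|\alpha_b|^2I_{ab}^2\lesssim\eps^4\sum_{j,j'}\frac{4^{-|j-j'|}}{(L+j)(L+j')}\lesssim\frac{\eps^4}L .
\end{equation}

Let $\B_{ab}=\B(\alpha_ae^{t\Delta}e_a,\alpha_be^{t\Delta}e_b)$. Since $\alpha_a\cdot k_a=0$, we have $\B_{aa}=0$. So
\[
\B(z_n,z_n)=\sum_{a<b,\ |k_a|,|k_b|\le n}g_ag_b(\B_{ab}+\B_{ba})
\]
is a martingale in $n$, and the products $g_ag_b$ are orthonormal. Each $\B_{ab}$ has at most four frequencies $\xi$, with coefficients bounded by
\[
C|\alpha_a||\alpha_b||\xi|\int_0^te^{-(t-s)|\xi|^2}e^{-s(|k_a|^2+|k_b|^2)}ds.
\]
By Young's inequality, $\|\B_{ab}\|_{L^2(0,\tau;L^\infty)}+\|\B_{ab}(\tau)\|_{\HH^{-1}}\lesssim|\alpha_a||\alpha_b|I_{ab}$. Now \eqref{var} and Doob's inequality give (ii).

They also give $\E\sup_n\|\B(z_n,z_n)(\tau)\|_{\HH^{-1}}^4\lesssim\eps^8L^{-2}$. Moreover $\E\big(\int_{\tau/2}^\tau\|z\|_{L^2}^2\big)^2\lesssim\eps^4L^{-2}$. Both bounds are summable over $\tau=2^{-l}T$, so both random quantities tend to $0$ almost surely along this sequence. For $\tau/2\le t\le\tau$, the embedding $L^1\subset\HH^{-N}$ gives
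\[
\|\B(z_n,z_n)(t)\|_{\HH^{-N-1}}\lesssim\|\B(z_n,z_n)(\tau/2)\|_{\HH^{-1}}+\int_{\tau/2}^\tau\|z\|_{L^2}^2,
\]
and (iii) follows.
\end{proof}

\begin{lemma}\label{lem4}
For each $\delta\in(0,1]$ there are $\eps_0,c_1,c_2>0$, depending only on $N$ and $\delta$, such that if $\eps\le\eps_0$, then
\begin{equation}\label{good}
\sup_n\|z_n\|_{Z_T}\le\delta,\qquad\sup_n\|\B(z_n,z_n)\|_{Y_T}\le\delta
\end{equation}
outside an event of probability at most $c_1e^{-c_2L(T)/\eps^2}$.
\end{lemma}

\begin{proof}
It is enough to obtain the bounds with $C\delta$ in place of $\delta$. It is also enough to treat $n\le n_0$ with constants independent of $n_0$, so we regard $g=(g_a)$ as a finite-dimensional vector. Put $\tau_i=4^{-i}T$, $r_i=\sqrt{\tau_i}$ and $L_i=L(\tau_i)$, so that $1<L_i\le L_{i+1}\le2L_i$. Let $x$ range over a grid of $O(e^{NL_i/2})$ points for which the balls $B_{r_i}(x)$ cover $\T^N$. For $l\ge i\ge0$ define
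\[
\Phi_{i,x}^2=\max_{n\le n_0}r_i^{-N}\int_{\tau_{i+1}^2}^{\tau_i}\int_{B_{r_i}(x)}|z_n|^2,\qquad
\Psi_{i,l,x}^2=\max_{n\le n_0}r_i^{-N}\int_0^{\tau_l}\!\!\int_{B_{r_i}(x)}|\B(z_n,z_n)|^2 .
\]

By Doob's inequality, $\E\Phi_{i,x}^2\lesssim\eps^2\int_{\tau_{i+1}^2}^{\tau_i}\frac{dt}{tL(t)}\lesssim\eps^2$. By Lemma \ref{lem3}(i), $\Phi_{i,x}$ is a $C\eps L_i^{-1/2}$-Lipschitz function of $g$. So for small $\eps_0$,
\[
p(\Phi_{i,x}>\delta)\le e^{-c\delta^2L_i/\eps^2}.
\]
Let $\mathcal G$ be the set of $g$ for which all $\Phi_{i,x}\le\delta$. Summing over $x$ and $i$, and decreasing $\eps_0$, we find that the complement of $\mathcal G$ has probability at most $\min(\frac14,c_1e^{-c_2L(T)/\eps^2})$. On $\mathcal G$ we have $\|z_n\|_{Z_T}\lesssim\delta$. For the $K_T$ part of this norm, use Lemma \ref{lem1}(ii) with $F=0$ and $(t/4,t/2)\subset(t^2,t)$.

For $g,g'\in\mathcal G$, write
\[
\B(z_n^g,z_n^g)-\B(z_n^{g'},z_n^{g'})=\B(z_n^{g-g'},z_n^g)+\B(z_n^{g'},z_n^{g-g'}).
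\]
By \eqref{bil1} and Lemma \ref{lem3}(i), $\Psi_{i,l,x}$ is Lipschitz on $\mathcal G$ with constant
\[
C\delta\sum_{m\ge0}\eps(2^mL_l)^{-1/2}\lesssim\delta\eps L_l^{-1/2}.
\]
Extend it from $\mathcal G$ to the whole space with the same Lipschitz constant. By Lemma \ref{lem3}(ii) and $p(\mathcal G)\ge\frac34$, the extension has median at most $C\eps^2L_l^{-1/2}$. For small $\eps_0$ this is at most $\frac\delta2(L_i/L_l)^{1/4}$. Hence
\[
p\big(\mathcal G\cap\{\Psi_{i,l,x}>\delta(L_i/L_l)^{1/4}\}\big)\le\exp\big(-c\sqrt{L_iL_l}/\eps^2\big).
\]
Since $2\sqrt{L_iL_l}\ge L_i+\sqrt{L_l}$, the sum over $x$, $l$ and $i$ is at most $c_1e^{-c_2L(T)/\eps^2}$ for small $\eps_0$. Outside all these events, the second part of $\|\B(z_n,z_n)\|_{Y_T}$ is $\lesssim\delta$. By Lemma \ref{lem1}(ii), the first part is $\lesssim\delta+\delta^2$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

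\noindent\textbf{Proof of Theorem \ref{thm1}.} Take $C_0\ge1$ as in \eqref{bil2}, and let $\eta=1/(8C_0)$, $\delta=\eta/2$. Let $\Omega_T$ be the event on which \eqref{good} and Lemma \ref{lem3}(iii) hold and the series for $f^\omega$ converges in the sense of distributions. Lemma \ref{lem4} gives \eqref{prob}. Fix $\omega\in\Omega_T$.

\smallskip
\emph{Step 1: Uniform bounds.} By \eqref{bil2} and \eqref{good}, the map
\[
v\mapsto\B(z_n,z_n)+\B(z_n,v)+\B(v,z_n)+\B(v,v)
\]
is a contraction of the ball $\|v\|_{Y_T}\le\eta$. The same holds with any $T'<T$ in place of $T$. Call the fixed point $v_n$. Since $u_n-z_n$ is bounded near $t=0$, its $Y_{T'}$ norm tends to $0$ with $T'$. So it equals $v_n$ for short times. Bounded mild solutions are unique, and a smooth solution continues as long as it is bounded. Hence $u_n=z_n+v_n$ on $[0,T]$, and $\|u_n\|_{K_T}\le2\eta$.

\smallskip
\emph{Step 2: Existence.} By parabolic smoothing of bounded mild solutions, all derivatives of $u_n$ are bounded on $[t_0,T]\times\T^N$, uniformly in $n$, for each $t_0>0$. So every subsequence has a further subsequence converging in $C^\infty_{\rm loc}((0,T]\times\T^N)$ to some $u$ that satisfies the equations. Fatou's lemma gives $\|u-z\|_{Y_T}\le\eta$ and $\|z\|_{Z_T}\le\delta$. By the $L^1$ bound in \eqref{bil1} with $r=\sqrt T$,
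\[
\|v_n(t)\|_{\HH^{-N-1}}\lesssim\|\B(z_n,z_n)(t)\|_{\HH^{-N-1}}+\big(L(T)/L(t)\big)^{1/4}.
\]
By Lemma \ref{lem3}(iii), the right side tends to $0$ as $t\to0$, uniformly in $n$. Thus $u(t)\to f^\omega$.

\smallskip
\emph{Step 3: Uniqueness.} Let $u,u'$ be two solutions as in (i), and let $d=u-u'\in Y_T$. Both have $Z_T$ norm at most $\delta+\eta$. By \eqref{bil1}, $u\otimes u-u'\otimes u'=u\otimes d+d\otimes u'$ is integrable on $(0,T)\times\T^N$. Also $d(t)\to0$ as $t\to0$. Letting the initial time tend to $0$ in Duhamel's formula, we get $d=\B(u,d)+\B(d,u')$. So $\|d\|_{Y_T}\le\frac38\|d\|_{Y_T}$ and $d=0$. This proves (i). It also shows that all the limits in Step 2 coincide, which proves (ii).

If $[f]<\eps_0$, then $p(\Omega_T)\to1$ as $T\to0$, which gives the almost sure statement. For $N=2$, apply global well-posedness for smooth data from time $T$ on. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm2}.} We may take $N=2$, because a planar field independent of $x_3,\dots,x_N$ remains so under the randomization and under the flow. The solutions $u_n$ are then global.

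Let $\xi^\perp=(-\xi_2,\xi_1)$. For $u=\nabla^\perp\psi$ with $\psi=\sum_{\xi\ne0}\psi_\xi e^{\ii\xi\cdot x}$, the equations read
\begin{equation}\label{stream}
\partial_t\psi_\xi+|\xi|^2\psi_\xi=\sum_{\mu+\nu=\xi}\Gamma(\mu,\nu)\psi_\mu\psi_\nu,
\end{equation}
where
\[
\Gamma(\mu,\nu)=-|\mu|^2\beta(\xi,\mu),\qquad\beta(\xi,\mu)=\frac{(\xi\cdot\mu)(\xi\cdot\mu^\perp)}{|\xi|^2|\mu|^2}.
\]
Note that $\beta$ is half the sine of twice the angle from $\mu$ to $\xi$. Also $|\Gamma|\le|\mu||\nu|$, since $\xi\cdot\mu^\perp=-\xi\cdot\nu^\perp$.

In Steps 1--5, $K$ is a sufficiently large integer and all constants are absolute. Set
\begin{gather*}
D=\lceil e^{2^K}\rceil,\qquad\sigma^2=60K2^{-K},\qquad W=K^{2^{K+3}},\qquad M=W^6,\qquad\Lambda=M^{20K},\\
\lambda_j=\Lambda^{K+3-j}\quad(0\le j\le K+2),\qquad T_K=\Lambda^{-2}.
\end{gather*}
Let $\theta_j=(1,1)$ if $j\le K$ and $K-j$ is even, and $\theta_j=(1,0)$ for all other $j\le K+2$. Put $y_j=\lambda_j\theta_j\cdot x$ and $\beta_{ji}=\beta(\theta_j,\theta_i)$. Then $\beta_{ji}=0$ if $\theta_i=\theta_j$. Otherwise $\beta_{ji}=\frac12$ if $\theta_j=(1,1)$, and $\beta_{ji}=-\frac12$ if $\theta_j=(1,0)$.

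\smallskip
\emph{Step 1: One block of the data.} Let $G_{l,q},G,G'$ be independent standard complex Gaussians, and define
\begin{gather*}
A_l=\frac\sigma{\sqrt D}\sum_{q=1}^DG_{l,q}e^{\ii qy_{K+1}}\quad(0\le l<K),\qquad A_K=\sigma(G+G'e^{\ii x_1}),\\
S_j=\sum_{l=j}^KA_le^{\ii(y_j+\dots+y_l)}\quad(0\le j\le K).
\end{gather*}
If $G=(g-\ii g')/\sqrt2$, then $\nabla^\perp2\re(Ge^{\ii\xi\cdot x})=\sqrt2\,\xi^\perp(g'\cos\xi\cdot x-g\sin\xi\cdot x)$. Building the complex Gaussians from the $g_a$ in this way, we have $\nabla^\perp2\re S_0=F_K^\omega$ for a deterministic divergence-free trigonometric polynomial $F_K$. Its frequencies satisfy $\lambda_0\le|\xi|\le2\lambda_0$, and
\begin{equation}\label{size}
\|F_K\|_{\HH^{-1}}^2\lesssim K\sigma^2\lesssim K^22^{-K}.
\end{equation}

Let $E_K$ be the event on which:
\begin{itemize}
\item[(a)] $\|A_l\|_{L^\infty}\le K$ for all $l\le K$;
\item[(b)] there is a point at which $|A_l|\ge2e$ for all $l<K$;
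\item[(c)] $|G|,|G'|\ge1/K$.
\end{itemize}
We claim that $1-p(E_K)\lesssim K^{-2}$. This is clear for (c), and for (a) with $l=K$. For $l<K$, Bernstein's inequality bounds $\|A_l\|_{L^\infty}$ by twice the maximum of $|A_l|$ over $7D$ equally spaced values of $y_{K+1}$. So the rest of (a) fails with probability at most $7DKe^{-K2^K/240}$. The values of the $A_l/\sigma$, $l<K$, at the $D$ points $y_{K+1}\in\frac{2\pi}D\{1,\dots,D\}$ are independent standard complex Gaussians. Each point satisfies (b) with probability $e^{-4e^2K/\sigma^2}\ge e^{-2^{K-1}}$. So (b) fails with probability at most $\exp(-e^{2^{K-1}})$, and the claim follows.

From now on we work on $E_K$. Define trigonometric polynomials in $y_{K+1}$ by
\[
b_0=1,\qquad b_j=-\overline{A_{j-1}}\sum_{i<j}\beta_{ji}|b_i|^2\quad(1\le j\le K).
\]
The degree of $b_j$ is at most $(2^j-1)D$. The nonzero terms of the sum have the same sign, so
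\[
|b_j|=\tfrac12|A_{j-1}|\sum_{i<j,\ j-i\text{ odd}}|b_i|^2 .
\]
By (a) and induction, $K^2\|b_j\|_{L^\infty}\le K^{2^{j+1}}$. At the point in (b) we have $e|b_j|\ge(e|b_{j-1}|)^2$, so $|b_K|\ge e^{2^K-1}$ there. The polynomial $|b_K|^2\ge0$ has at most $2^{K+3}D$ coefficients, each bounded by its mean $\langle|b_K|^2\rangle$. Hence $\langle|b_K|^2\rangle\gtrsim2^{-K}e^{2^K}$, and
\begin{equation}\label{amp}
a_K:=\sigma^2|GG'|\sum_{i\le K,\ K-i\text{ even}}\langle|b_i|^2\rangle\ge e^K .
\end{equation}

Let $\psi^\flat$ be any real mean-zero trigonometric polynomial such that
\begin{equation}\label{flat}
\psi^\flat_\xi=0\ \text{ for }|\xi|>K,\qquad\sum|\xi|^2|\psi^\flat_\xi|\le K .
\end{equation}
In Steps 2--5 we study the solution $u$ with data $\nabla^\perp\psi^{\rm in}$, where $\psi^{\rm in}=2\re S_0+\psi^\flat$.

\smallskip
\emph{Step 2: The cascade.} Consider vectors
\[
\xi=\sum_{j=0}^{K+1}d_j\lambda_j\theta_j+\zeta,\qquad d_j\in\Z,\ \zeta\in\Z^2,\qquad|\xi|_*=\max_j(|d_j|,|\zeta_1|,|\zeta_2|).
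\]
Since $\Lambda>12M$, a representation with $|\xi|_*\le2M$ is unique. Let $\mathcal L$ be the set of $\xi\ne0$ with $|\xi|_*\le M$. The digits $d_j,\zeta$ add when two elements of $\mathcal L$ are added.

The \emph{level} $\ell(\xi)$ is the least $j$ with $d_j\neq0$, or $K+2$ if there is none. If $\xi\in\mathcal L$ has level $j$, then $|\xi|\le3|\xi|_*\lambda_j$. If $j\le K+1$, then $|\xi|\ge\lambda_j/2$ and $\xi$ makes an angle $O(M/\Lambda)$ with the line $\R\theta_j$. If $j=K+2$, then $|\xi|\le2M$. In all cases
\begin{equation}\label{heat}
e^{-t|\xi|^2}\le2e^{-t\lambda_j^2/4}\qquad(0\le t\le T_K).
\end{equation}

Let $\Pi_j$ be the projection onto frequencies of level $j$. Define $\varphi=\sum_{j=0}^{K+2}\varphi^j$ by
\begin{equation}\label{rec}
\varphi^j=\Pi_j\psi^{\rm in}-\frac12\sum_{i<j}\beta_{ji}\Pi_j\big[(\varphi^i)^2\big].
\end{equation}
This recursion can be solved exactly. Indeed, for $i\le K$,
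\[
\big(2\re(b_iS_i)\big)^2=2\re(b_i^2S_i^2)+2|b_i|^2\sum_{j=i+1}^K2\re\big(\overline{A_{j-1}}S_j\big)+2|b_i|^2\sum_{l=i}^K|A_l|^2 .
\]
The first term has level $i$, and the $j$th term of the middle sum has level $j$. The last term has levels $K+1$ and $K+2$, apart from its mean. By induction, $\varphi^j=2\re(b_jS_j)$ for $j\le K$. Next, $\varphi^{K+1}$ depends only on $x_1$. Since $\beta_{K+2,K+1}=0$, we find that
\begin{equation}\label{last}
\varphi^{K+2}=\psi^\flat+a_K\cos(x_1+\vartheta),\qquad\vartheta=\arg(\overline GG').
\end{equation}

For $j\le K+1$, the digit $\zeta$ of every frequency of $\varphi^j$ is a multiple of $(1,0)$. By Step 1, $\varphi-\psi^\flat$ has $O(K^22^KD)$ nonzero coefficients, each of size $O(K^{2^{K+2}+4})$. Hence
\begin{equation}\label{W}
\sum|\varphi_\xi|\le W,\qquad|\xi|_*\le W\ \text{ whenever }\varphi_\xi\ne0 .
\end{equation}
We take $V=e^{t\Delta}\varphi$ as an approximate solution.

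\smallskip
\emph{Step 3: The Galerkin system on $\mathcal L$.} Let $h_j(t)=(t\lambda_j^2)^{-1/4}e^{-t\lambda_j^2/8}$. For real $\psi$ with frequencies in $\mathcal L$, put
\[
\|\psi\|_j=\sum_{\ell(\xi)=j}e^{|\xi|_*/W}\sup_{0<t\le T_K}\frac{|\psi_\xi(t)|}{h_j(t)},\qquad\|\psi\|=\sum_j\|\psi\|_j .
\]
By \eqref{heat} and \eqref{W}, $\|V\|\lesssim W$. The restriction of \eqref{stream} to $\mathcal L$ is $\psi=e^{t\Delta}\psi^{\rm in}+Q(\psi,\psi)$, where
\[
Q(\psi,\chi)_\xi(t)=\sum_{\mu+\nu=\xi}\Gamma(\mu,\nu)\int_0^te^{-(t-s)|\xi|^2}\psi_\mu\chi_\nu\,ds\qquad(\xi,\mu,\nu\in\mathcal L).
\]
Write $Q=Q_1+Q_2$, where $Q_1$ collects the terms with $\ell(\mu)=\ell(\nu)<\ell(\xi)$. We claim that
\begin{equation}\label{Q}
\|Q_1(\psi,\chi)\|_j\lesssim M^2\sum_{i<j}\|\psi\|_i\|\chi\|_i,\qquad\|Q_2(\psi,\chi)\|\lesssim M^3\Lambda^{-1/2}\|\psi\|\|\chi\| .
\end{equation}

Let $i\le l$ be the levels of $\mu,\nu$ in some order, and let $j=\ell(\xi)$. Then $j\ge i$. By \eqref{heat},
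\[
\int_0^te^{-(t-s)|\xi|^2}h_ih_l\,ds\le\frac2{\sqrt{\lambda_i\lambda_l}}\int_0^te^{-(t-s)\lambda_j^2/4}e^{-s\lambda_i^2/8}\frac{ds}{\sqrt s}\lesssim\lambda_i^{-3/2}\lambda_l^{-1/2}h_j(t).
\]
Indeed, the second integral is $\lesssim\lambda_i^{-1}e^{-t\lambda_j^2/4}$ if $j>i$, and it is $\lesssim\lambda_i^{-1}e^{-t\lambda_i^2/8}\min(1,(t\lambda_i^2)^{-1/2})$ if $j=i$. The bound $|\Gamma|\le9M^2\lambda_i\lambda_l$ now gives the factor $M^2$ for $Q_1$, and the factor $M^2\Lambda^{-1/2}$ when $i<l$. If $i=l=j\le K+1$, then $\xi$ and $\mu$ are nearly parallel, and $|\Gamma|\lesssim M^3\lambda_i^2/\Lambda$. If $i=l=j=K+2$, then $|\Gamma|\le4M^2\lambda_i^2/\Lambda^2$. Since $|\xi|_*\le|\mu|_*+|\nu|_*$, this proves \eqref{Q}.

Next we estimate $\rho=e^{t\Delta}\psi^{\rm in}+Q(V,V)-V$. A term of $Q_1(V,V)$ with $\ell(\mu)=\ell(\nu)=i<j=\ell(\xi)$ equals
\[
\varphi_\mu\varphi_\nu\,\frac{-|\mu|^2\beta(\xi,\mu)}{|\mu|^2+|\nu|^2-|\xi|^2}\Big(e^{-t|\xi|^2}-e^{-t(|\mu|^2+|\nu|^2)}\Big).
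\]
Here $|\xi|\lesssim M|\mu|/\Lambda$, so the fraction is $-\frac12\beta_{ji}+O(M/\Lambda)$. For $j=K+2$ this uses that $\xi$ is parallel to $(1,0)$ whenever $\varphi_\mu\varphi_\nu\neq0$. The second exponential is at most $e^{-t\lambda_i^2/2}\lesssim\Lambda^{-1/2}h_j(t)$. By \eqref{rec}, the main terms $-\frac12\beta_{ji}\varphi_\mu\varphi_\nu e^{-t|\xi|^2}$ add up to $V-e^{t\Delta}\psi^{\rm in}$. Together with \eqref{W} and \eqref{Q}, this gives $\|\rho\|\le CM^3\Lambda^{-1/2}W^2\le M^{4-10K}$.

For $\psi=V+R$ the Galerkin system becomes
\[
(I-\mathcal N)R=\rho+Q_2(V,R)+Q_2(R,V)+Q(R,R),\qquad\mathcal NR=Q_1(V,R)+Q_1(R,V).
\]
The operator $\mathcal N$ strictly raises the level, so $\mathcal N^{K+3}=0$. Its norm is at most $M^3/2$, so $\|(I-\mathcal N)^{-1}\|\le M^{3K+6}$. On the ball $\|R\|\le M^{-6K}$, the right side has norm at most $2M^{4-10K}$ and Lipschitz constant at most $M^{3-6K}$. The contraction principle therefore gives a solution with
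\begin{equation}\label{R}
\|R\|\le M^{-6K},\qquad\|\psi\|\lesssim W .
\end{equation}
As $h_ih_l$ is integrable at $0$, this $\psi$ is the classical solution of the finite system on $[0,T_K]$.

\smallskip
\emph{Step 4: Comparison with the true solution.} Let $\tilde u=\nabla^\perp\psi$. We have $\|h_j\|_{L^2}\lesssim\lambda_j^{-1}$ and $|\xi|\le3|\xi|_*\lambda_{\ell(\xi)}$. Since $|\xi|_*\le\min(M,We^{|\xi|_*/W})$, \eqref{R} gives
\[
\|\tilde u\|_{L^2(0,T_K;L^\infty)}\lesssim W^2,\qquad\sum_\xi e^{|\xi|_*/W}|\xi|\,\|\psi_\xi\|_{L^2(0,T_K)}\lesssim MW .
\]
The field $\tilde u$ solves the Navier-Stokes equations with a force $\mathcal F$, which is the part of $\PP\nabla\cdot(\tilde u\otimes\tilde u)$ with frequencies outside $\mathcal L$. Only pairs with $|\mu|_*+|\nu|_*>M$ contribute to it. So
\[
\|\mathcal F\|_{L^1(0,T_K;L^2)}\lesssim M\lambda_0(MW)^2e^{-M/W}.
\]
The difference $d=u-\tilde u$ vanishes at $t=0$ and satisfies
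\[
\frac d{dt}\|d\|_{L^2}^2+\|\nabla d\|_{L^2}^2\le\|\tilde u\|_{L^\infty}^2\|d\|_{L^2}^2+2\|\mathcal F\|_{L^2}\|d\|_{L^2}.
\]
Now $M/W=W^5$ and $\log\lambda_0\lesssim K^2\log W$. Hence Gronwall's lemma gives
\[
\int_0^{T_K}\|\nabla d\|_{L^2}^2\,dt\le\lambda_0^2M^8e^{CW^4-2W^5}\le T_K/2 .
\]
So there is $t_1\in[T_K/2,T_K]$ with $\|\nabla d(t_1)\|_{L^2}\le1$.

For $j\le K+1$ we have $h_j(t_1)\le e^{-\Lambda^2/16}$, and $h_{K+2}(t_1)\le2$. By \eqref{R},
\[
\sum_{\ell(\xi)\le K+1}|\xi|^2|\psi_\xi(t_1)|+\sum_{\ell(\xi)=K+2}|\xi|^2|R_\xi(t_1)|\le CM^2\lambda_0^2We^{-\Lambda^2/16}+CM^{2-6K}\le1 .
\]
With \eqref{flat} and \eqref{last}, we obtain
\begin{equation}\label{t1}
u(t_1)=a_Ke^{-t_1}\nabla^\perp\cos(x_1+\vartheta)+w,\qquad\|\nabla w\|_{L^2}\le K+2,
\end{equation}
where $w$ has mean zero.

\smallskip
\emph{Step 5: The large mode persists.} We compare energy and enstrophy, as in Marchioro \cite{Ma}. Let $\mathcal E=\|u\|_{L^2}^2$ and $\mathcal D=\sum(|\xi|^2-1)|\hat u(\xi)|^2$. The two-dimensional energy and enstrophy identities give
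\[
\mathcal E'=-2\mathcal E-2\mathcal D,\qquad\mathcal D'=-2\sum|\xi|^2(|\xi|^2-1)|\hat u(\xi)|^2\le0 .
\]
By \eqref{amp} and \eqref{t1}, $\mathcal D(t_1)\le(K+2)^2$ and $\mathcal E(t_1)\gtrsim e^{2K}$. Therefore
\begin{equation}\label{big}
\sum_{|\xi|=1}|\hat u(t,\xi)|^2\ge\mathcal E(t)-\mathcal D(t)\ge ce^{2K-2t}-2(K+2)^2\qquad(t\ge T_K).
\end{equation}

\smallskip
\emph{Step 6: Conclusion.} Choose large integers $K_m\ge2^m$ inductively, and put $n_m=2\lambda_0(K_m)$. We require that $K_m\ge n_{m-1}$, and that the stream function of $\sum_{m'<m}F^\omega_{K_{m'}}$ satisfy \eqref{flat} for $K=K_m$ with probability at least $1-2^{-m}$. Let $f=\sum_mF_{K_m}$. The blocks have disjoint frequencies, and $f^\omega_{n_m}=\sum_{m'\le m}F^\omega_{K_{m'}}$.

By the Borel-Cantelli lemma, almost surely both $E_{K_m}$ and \eqref{flat} hold for all large $m$. Then \eqref{big} applies to $u_{n_m}$ with $K=K_m$. Since $T_{K_m}\to0$, this proves the divergence for every $t>0$.

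Finally, $\log\lambda_0$ is comparable to $K^22^K\log K$, and $\log\log\lambda_0$ is comparable to $K$. By \eqref{size}, the $m$th block contributes at most $CK_m^{-1}\log K_m$ to the sum in \eqref{reg}. These contributions are summable. \qed

\begin{thebibliography}{99}\small
\bibitem{AF} P. Auscher and D. Frey, On well-posedness of parabolic equations of Navier-Stokes type with $BMO^{-1}(\R^n)$ data, arXiv:1412.8407.
\bibitem{BS} R. Bai and J. Shen, Remarks on the almost sure well-posedness for incompressible Navier-Stokes equations with arbitrary regularity, arXiv:2204.02660.
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233--2247.
\bibitem{BT} N. Burq and N. Tzvetkov, Random data Cauchy theory for supercritical wave equations I: local theory, Invent. Math. 173 (2008), 449--475.
\bibitem{CH} A. Cheskidov and H. Hou, Global existence of smooth solutions to the Navier-Stokes equations for initial data with infinite energy, arXiv:2610.18797.
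\bibitem{Ch} I. Chevyrev, Norm inflation for a non-linear heat equation with Gaussian initial conditions, arXiv:2205.14350.
\bibitem{CM} I. Chevyrev and H. Mirsajjadi, Local well-posedness of subcritical non-linear heat equations with Gaussian initial data, arXiv:2410.11638.
\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.
\bibitem{DC} C. Deng and S. Cui, Random-data Cauchy problem for the periodic Navier-Stokes equations with initial data in negative-order Sobolev spaces, arXiv:1103.6170.
\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I, Arch. Rational Mech. Anal. 16 (1964), 269--315.
\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, Adv. Math. 157 (2001), 22--35.
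\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.
\bibitem{LR1} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.
\bibitem{LR2} P. G. Lemari\'e-Rieusset, Forces for the Navier-Stokes equations and the Koch and Tataru theorem, arXiv:2209.12196.
\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934), 193--248.
\bibitem{LW} Y.-X. Lin and Y.-G. Wang, Almost sure existence of global weak solutions for incompressible generalized Navier-Stokes equations, arXiv:2502.15273.
\bibitem{Ma} C. Marchioro, An example of absence of turbulence for any Reynolds number, Comm. Math. Phys. 105 (1986), 99--106.
\bibitem{NPS} A. R. Nahmod, N. Pavlovi\'c and G. Staffilani, Almost sure existence of global weak solutions for supercritical Navier-Stokes equations, SIAM J. Math. Anal. 45 (2013), 3431--3452.
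\bibitem{OT} T. Oh and N. Tzvetkov, On probabilistic ill-posedness, arXiv:2607.07628.
\bibitem{Pa} S. Palasek, Arbitrary norm growth in the 3D Navier-Stokes equations, arXiv:2509.18595.
\bibitem{ZF} T. Zhang and D. Fang, Random data Cauchy theory for the generalized incompressible Navier-Stokes equations, J. Math. Fluid Mech. 14 (2012), 311--324.
\end{thebibliography}
\end{document}
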